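# The mean field type flow at ρ = 8πk: a sharp convergence criterion and the rate of bubbling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castéras proved that solutions of the mean field type flow with bounded energy converge when ρ ∉ 8πℕ. We treat all the excluded values ρ = 8πk, with no symmetry assumption. A solution of bounded energy either converges or forms k bubbles, whose centres do not collide and approach the critical set of a Kirchhoff–Routh function. Positivity of the Chen–Lin coefficient on that set rules out bubbling. Conversely, bubbling occurs at every nondegenerate critical point where the coefficient is negative, and we find its rate.

## 1. Introduction

Let $(M,g)$ be a closed connected surface with Gauss curvature $K$. Let $Q\in C^\infty(M)$ and $\rho=\int_MQ$. We study

$$\partial_te^v=\Delta v-Q+\rho\,\frac{e^v}{\int_Me^v}.\tag{1}$$

The integral $\int e^v$ is conserved. Adding a constant to $v$ and rescaling time, we assume it equals 1. The energy

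$$J(v)=\tfrac12\int|\nabla v|^2+\int Qv$$

is nonincreasing. A solution has *bounded energy* if $\inf_tJ(v(t))>-\infty$.

### Known results

Castéras [1] proved that solutions with $C^{2+\alpha}$ initial data exist for all time and depend continuously on the data. We use these two facts. His main convergence theorem says that all solutions converge if $\rho<8\pi$, and that solutions of bounded energy converge if $\rho\notin8\pi\mathbb N$.

For $\rho=8\pi$, Li and Zhu [3] gave sufficient conditions for convergence. Bi and Li [4] extended their work to all even dimensions, including convergence for arbitrary data under a geometric hypothesis. Sun and Zhu [5] and Li and Xu [6] treated variants with nonnegative and sign-changing weights. Dwivedi [7] gave nonconvergent examples on the sphere at $\rho=8\pi$, in which no stationary solution exists. For $\rho=8\pi k$ with $k\ge2$, the convergence results I know of require symmetry [2].

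The stationary problem is better understood. Chen and Lin [8] showed that its blow-up is governed by the functions $\mathcal F$ and $\mathcal L$ defined below. Critical points at infinity were classified by Ahmedou and Ben Ayed [9], and on surfaces with boundary in [10]. Those works use specially constructed pseudo-gradients, not the flow (1). Struwe [11] analysed the motion of one bubble for a related flow on the sphere.

### Notation

Let $G$ be the mean-zero Green function of $-\Delta$. Write $Gh=\int G(\cdot,y)h(y)\,dV(y)$, and put

$$q=GQ,\qquad \gamma(a)=\lim_{x\to a}\Big(G(x,a)+\tfrac1{2\pi}\log d(x,a)\Big).$$

For $a=(a_1,\dots,a_k)$ with distinct entries, define

$$\mathcal F(a)=\sum_i\big(4\pi\gamma(a_i)-q(a_i)\big)+8\pi\sum_{i<j}G(a_i,a_j),$$

$$f_i(a)=8\pi\gamma(a_i)-q(a_i)+8\pi\sum_{j\ne i}G(a_i,a_j),\qquad \bar f=\frac1k\sum_if_i,$$

$$\mathcal L(a)=\sum_i(Q-2K)(a_i)\,e^{f_i(a)-\bar f(a)}.$$

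Up to a positive factor, $\mathcal L$ is the coefficient of Chen and Lin. Let $\mathcal C$ be the critical set of $\mathcal F$.

By uniformization, there are conformal charts $z_a$ of a fixed radius, centred at $a$, with values in $T_aM\cong\mathbb R^2$ and depending smoothly on $a$, in which

$$g=e^{\varphi}|dz|^2,\qquad\varphi(0)=0,\qquad\nabla\varphi(0)=0.$$

Fix a radial cutoff $\chi$ equal to 1 on $|z|\le r_0$ and supported in $|z|<2r_0$. The radius $r_0$ may be as small as we wish. Let

$$U(y)=\frac{8}{\rho(1+|y|^2)^2}.$$

The *bubble* $b_{a,\lambda}$ is defined by $b_{a,\lambda}\,dV=c_\lambda\chi(z_a)\lambda^{-2}U(z_a/\lambda)\,dz_a$, where $c_\lambda=1+O(\lambda^2)$ makes its mass $8\pi/\rho$.

### Results

**Theorem 1.** Let $\rho\ge8\pi$ and let $v$ be a solution of (1) with bounded energy. Either $v(t)$ converges smoothly to a stationary solution, or $\rho=8\pi k$ for an integer $k$ and there are continuous $a(t)\in M^k$ and $\lambda_i(t)\to0$ such that

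$$\Big\|e^{v(t)}-\sum_{i=1}^kb_{a_i(t),\lambda_i(t)}\Big\|_{L^1}\to0\qquad(t\to\infty).$$

In the second case:

(a) The limit set of $a(t)$ is a compact connected subset of $\mathcal C$, and it contains a point where $\mathcal L\le0$.

(b) If $a(t)\to p$ and $\mathcal L(p)<0$, then $\lambda_i(t)=t^{-1/2+o(1)}$ for each $i$, and

$$(\lambda_1\cdots\lambda_k)^{2/k}=\frac{1+o(1)}{6\pi|\mathcal L(p)|\;t\log t}.$$

**Theorem 2.** Let $\rho=8\pi k$, and let $p$ be a nondegenerate critical point of $\mathcal F$, of any index, with $\mathcal L(p)<0$. Then some smooth solution of bounded energy bubbles as in Theorem 1, with $a(t)\to p$.

**Corollary 3.** Let $\rho=8\pi k$ with $k\ge1$.

1. If $\mathcal L>0$ on $\mathcal C$, for instance if $Q>2K$, then every solution of bounded energy converges.
2. Suppose $\mathcal F$ is Morse and $\mathcal L\ne0$ on $\mathcal C$. Then the blow-up configurations of solutions of bounded energy are exactly the points of $\mathcal C\cap\{\mathcal L<0\}$. Hence the condition $\mathcal L>0$ on $\mathcal C$ is also necessary in part 1.
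3. For every $(M,g)$ and every $k$, there is a $Q$ for which some solution of bounded energy does not converge.

For example, part 1 applies whenever $K$ and $Q$ are constant, except on the sphere with $k=1$, where (1) is the normalized Ricci flow.

The new results are the treatment of all $k\ge2$, and the converse and the rate for all $k\ge1$. For $k=1$, part 1 overlaps with [3, 4]. I do not decide whether bubbling can occur at a critical point where $\mathcal L=0$.

Away from resonance, the energy hypothesis of [1] can also be weakened to the optimal order.

**Proposition 4.** Let $\rho>8\pi$ and $\rho\notin8\pi\mathbb N$. There is $c=c(M,g,Q)>0$ such that every nonconvergent solution satisfies $-C(1+t)\le J(v(t))\le C-ct$, with $C$ depending on the solution.

The main idea is to bound the derivative of $\log\sum_i\log(1/\lambda_i)$ by the dissipation $-dJ/dt$. At times when this bound fails, the dissipation is so small that collisions can be excluded and a sharp expansion holds.

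## 2. Preliminaries

A *state* is a smooth function $v$ with $\int e^v=1$. Write $\bar v$ for its mean, and put

$$u=e^v,\qquad\nu=-\Delta v+Q,\qquad\dot u=\rho u-\nu,\qquad D=\Big(\int\dot u^2/u\Big)^{1/2}.$$

Solutions are smooth for $t>0$ and satisfy $\partial_tu=\dot u$. We have

$$\frac{dJ}{dt}=-D^2,\qquad\|\dot u\|_1\le D,\qquad v=\bar v-q+G\nu.\tag{2}$$

In a conformal chart, $G+\frac1{2\pi}\log|z-z'|$ is smooth. In particular,

$$\rho\,Gb_{a,\lambda}=-4\log(\lambda+d(\cdot,a))+O(1).\tag{3}$$

We use two standard forms of the Brezis–Merle estimates [12]. Both follow from the Green representation and Jensen's inequality.

**(P1)** For each $s<\infty$, $e^{|Gh|}$ is bounded in $L^s$ for all measures $h$ of sufficiently small total variation.

**(P2)** Suppose $\|\nu\|_1\le C$. Then $\int_{B_r}|\nabla v|\le Cr$. Hence averages of $v$ over balls with radii comparable to $r$, at distance $O(r)$ from each other, differ by $O(1)$. If also $\int_{B_{2r}}|\nu|\le2$, then $\int_{B_r}e^{3|v-v_{B_r}|}\le Cr^2$, where $v_{B_r}$ is the average.

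When $\rho=8\pi k$, define

$$S(u;a,\lambda)=\Big\|u-\sum_{i=1}^kb_{a_i,\lambda_i}\Big\|_1+\sum_i\lambda_i+\sum_{i\ne j}\frac{\lambda_i}{d(a_i,a_j)},\qquad\Theta(u)=\inf_{a,\lambda}S(u;a,\lambda).$$

The function $\Theta$ is 1-Lipschitz on $L^1$.

The next lemma is a version of the compactness theorem of [1] without its pointwise hypothesis. The proof follows the usual bubble selection scheme; compare [1, 14].

**Lemma 5.** Let $\rho\ge8\pi$, and let $v_n$ be states with $D_n\to0$. Along a subsequence, either $v_n$ is bounded in $W^{2,3/2}\subset L^\infty\cap H^1$, or $\rho=8\pi k$ and $\Theta(u_n)\to0$.

*Proof.* Define the continuous function $r_n(x)$ by $\rho\int_{B_{r_n(x)}(x)}u_n=1$. We select bubbles $(a_i,\lambda_i)$, depending on $n$, such that:

- $u_n$ rescaled at $(a_i,\lambda_i)$ tends to $U$ in $L^1_{loc}$;
- $\lambda_i\to0$, and $\lambda_i/d(a_i,a_j)\to0$ for $i\neq j$.

Given the bubbles selected so far, put $h_n(x)=\min_i(d(x,a_i)+\lambda_i)$. If there are none, put $h_n=1$.

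Suppose $\max h_n/r_n\to\infty$ along a subsequence. Let $x_n$ be a maximum point and $s_n=r_n(x_n)$. For each $T$ and large $n$, maximality gives $r_n\ge s_n/2$ on $B_{Ts_n}(x_n)$. Rescale at $(x_n,s_n)$ and apply (P2). The mass of the unit disc tends to $1/\rho$, so the local averages of the rescaled functions are bounded. Thus these functions are bounded in $W^{1,1}_{loc}$, and their exponentials are bounded in $L^3_{loc}$.

A limit solves $-\Delta V=\rho e^V$ on $\mathbb R^2$ with $\int e^V\le1$. By the classification of Chen and Li [13], $e^V$ is a translate of $\lambda^{-2}U(\cdot/\lambda)$ for some $\lambda>0$. Recentring gives a new bubble.

For each old bubble, $h_n/r_n$ is bounded on $B_{T\lambda_i}(a_i)$ for every $T$. Hence $d(x_n,a_i)\gg\lambda_i+s_n$, which is the required separation. Each bubble carries mass $8\pi/\rho$, so the selection stops. We then have $k\ge0$ bubbles and $r_n\ge ch_n$.

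If $k=0$, then (P2) bounds $\bar v_n$ and $\|u_n\|_3$. Since $\|\dot u_n\|_{3/2}\le D_n\|u_n\|_3^{1/2}$, elliptic regularity gives the first alternative.

Let $k\ge1$, and let $m(r)$ be the mean of $v_n+\varphi$ on the circle $|z_{a_i}|=r$. Then

$$rm'(r)=-\frac1{2\pi}\int_{|z_{a_i}|<r}(\nu_n-Q+2K)\,dV.$$

The right side is bounded. It is at most $-3$ when $r$ lies between a large multiple of $\lambda_i$ and a small fixed radius. Therefore $m(r)+2\log r\le C+\log(\lambda_i/r)$ for $r\ge\lambda_i$ in the chart, and the same holds for disc averages.

Consider the set where $h_n=d(\cdot,a_i)+\lambda_i\in[2^j\lambda_i,2^{j+1}\lambda_i)$. It is covered by boundedly many balls of radius $c'2^j\lambda_i$ to which (P2) applies. Its mass is therefore at most $C2^{-j}$. So the mass outside $\bigcup_iB_{T\lambda_i}(a_i)$ is at most $C/T$. This gives $8\pi k/\rho=1$ and $\Theta(u_n)\to0$. ∎

**Lemma 6.** If a solution has bounded energy and $\|v(t_n)\|_\infty$ is bounded for some $t_n\to\infty$, then it converges smoothly to a stationary solution.

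*Proof.* This is Simon's argument, also used in [1, 5]. The maximum principle bounds $v$ on $[t_n,t_n+\tau]$ for a fixed $\tau>0$. Parabolic regularity bounds all derivatives on the second half of this interval. Since $\int^\infty D^2\,dt<\infty$, the solution has a stationary smooth limit point $v_\infty$, and $J\downarrow J(v_\infty)$.

On states, $J$ differs by a constant from $\int(\frac12|\nabla v|^2+Qv-\rho e^v)$. Simon's inequality [15] gives $\vartheta\in(0,\frac12]$ such that $|J(v)-J(v_\infty)|^{1-\vartheta}\le CD$ in a $C^{2,\alpha}$ neighbourhood of $v_\infty$. In that neighbourhood, unless the solution is already stationary,

$$-\frac d{dt}\big(J-J(v_\infty)\big)^\vartheta\ge c\|\partial_tv\|_2.$$

So a trajectory starting close to $v_\infty$ has small $L^2$ length while it stays in the neighbourhood. Interpolation with the higher parabolic estimates shows that it never leaves and that it converges. ∎

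## 3. Bubble parameters

In Sections 3 and 4, $\rho=8\pi k$. Identify $\mathbb R^2\cup\{\infty\}$ with the unit sphere, so that $\rho U\,dy=2\,dA$. The kernel of $\Delta_{S^2}+2$ is spanned by

$$Z_0=\frac{1-|y|^2}{1+|y|^2},\qquad Z_\alpha=\frac{2y_\alpha}{1+|y|^2}\quad(\alpha=1,2).$$

Put $\zeta_0=1+Z_0$, $\zeta_1=Z_1$ and $\zeta_2=Z_2$. These three functions vanish at $\infty$.

**Lemma 7.** If $\Theta(u)$ is small, there are parameters $(a_i,\lambda_i)$, unique up to order and locally $C^1$ in $u\in L^1$, such that $S(u;a,\lambda)\le C\Theta(u)$ and

$$\int_Mu\,\chi(z_{a_i})\,\zeta_\alpha(z_{a_i}/\lambda_i)\,dV=\int_{\mathbb R^2}U\zeta_\alpha\,dy\qquad(\alpha=0,1,2).\tag{4}$$

Any configuration with small $S$ has, after reordering, scales within a factor 2 of the $\lambda_i$ and centres within $\lambda_i$ of the $a_i$.

Put $L_i=\log(1/\lambda_i)$, and let a prime denote the derivative in the direction $\dot u$. Then

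$$\frac{|a_i'|}{\lambda_i}+|L_i'|\le CD,\qquad L_i'=\frac{3k}2\int\dot u\,\chi(z_{a_i})\,\zeta_0(z_{a_i}/\lambda_i)\,dV+O(D\Theta).\tag{5}$$

*Proof.* Suppose two configurations have $S\to0$ for the same densities, and rescale at a bubble of the first. Both sums tend to $U$ in $L^1_{loc}$, so exactly one bubble of the second tends to $U$. Thus configurations with small $S$ are close in the rescaled parameters, up to order.

Choose $(a^0,\lambda^0)$ with $S\le2\Theta$. For each $i$ write

$$\lambda_i=\lambda_i^0e^\beta,\qquad z_{a_i^0}(a_i)=\lambda_i^0x,\qquad y=z_{a_i^0}/\lambda_i^0.$$

For small $(\beta,x)$, the test function in (4) equals $\zeta_\alpha(e^{-\beta}(y-x))+O(\lambda_i^0)$ and is $O((1+|y|)^{-1})$. Both statements hold in $C^1$ with respect to $(\beta,x)$. So the left side of (4) equals

$$\int U\,\zeta_\alpha(e^{-\beta}(y-x))\,dy+O(\Theta)$$

in $C^1$. The Jacobian of these three integrals at $(\beta,x)=0$ is $\frac2{3k}\operatorname{diag}(1,-1,-1)$. The implicit function theorem gives a locally unique solution, of size $O(\Theta)$. Differentiating (4) gives (5). ∎

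From now on we use these parameters, and we write

$$b_i=b_{a_i,\lambda_i},\qquad\Lambda=\sum_iL_i,\qquad\mu=e^{-2\Lambda/k}=(\lambda_1\cdots\lambda_k)^{2/k}.$$

## 4. Estimates near a sum of bubbles

In Lemma 8 and Proposition 9 we consider a sequence of states with $\Theta\to0$ and $D\to0$, and omit its index. The centres are allowed to collide. Put

$$d_i=\tfrac1{10}\min\Big(r_0,\min_{j\ne i}d(a_i,a_j)\Big),\qquad R_i=\frac{d_i}{\lambda_i}\to\infty,\qquad\ell=\max_i\log\frac1{d_i}\ge1.$$

For $s\le4$, the discs $\Omega_i^s=\{|z_{a_i}|<sd_i\}$ are pairwise disjoint. Since $L_i=\log R_i+\log(1/d_i)$,

$$L_i/R_i=o(\ell).\tag{6}$$

Fix $i$ and drop it from the notation. Use the coordinate $y=z/\lambda$, and for a density $h$ define $\hat h$ by $\hat h\,dy=h\,dV$. Set

$$F=\hat\nu\,1_{|y|<2R}-\rho U,\qquad\tau=\int_{\Omega^2\setminus\Omega^1}u,$$

$$H(z)=v+\varphi+\frac1{2\pi}\int_{\Omega^2}\log|z-z'|\,\nu\,dV(z')+\text{const},\qquad H(0)=0.$$

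By (2), up to a constant,

$$H=\varphi-q+\int_{\Omega^2}\Big(G+\frac1{2\pi}\log|z-z'|\Big)\nu\,dV+\int_{M\setminus\Omega^2}G\,\nu\,dV.\tag{7}$$

Hence $|\nabla^jH|\le C_jd^{-j}$ on $\Omega^1$. From the definition, $\Delta H(0)=(Q-2K)(a)$.

Since $\log U$ is the logarithmic potential of $\rho U$ up to a constant, on $|y|<2R$ we have

$$\hat u=Ue^{H(\lambda y)+w},\qquad w=-\frac1{2\pi}\log|\cdot|*F+\text{const}.\tag{8}$$

The function $w$ is defined on all of $\mathbb R^2$.

**Lemma 8.** For each $s<\infty$, $e^{|w|}$ is eventually bounded in $L^s(S^2)$. Moreover,

$$\|w\|_{L^4(S^2)}+\|F\|_1\le C(D+R^{-1}).\tag{9}$$

Put $I_\alpha=\rho\int_{|y|<R}U(e^{H(\lambda y)}-1)Z_\alpha\,dy$. Up to errors $O(D^2+R^{-2}+\tau)$,

$$\int_{\Omega^2}\dot u\,\zeta_0=I_0+\rho\int_{\Omega^2}u-8\pi,\qquad\int_{\Omega^2}\dot u\,\zeta_\alpha=I_\alpha\quad(\alpha=1,2).\tag{10}$$

*Proof.* We have $\|F\|_1\to0$. With $m=\int F$, the identity

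$$-\Delta_{S^2}w=F-m\delta_\infty\tag{11}$$

holds in the sense of measures. So $w$ minus its mean tends to 0 in $L^4(S^2)$. By (8), $w\to0$ in measure on the unit disc, so the mean also tends to 0. Thus $N:=\|w\|_{L^4(S^2)}\to0$, and (P1) on the sphere gives the exponential bound.

The same construction with $\Omega^4$ in place of $\Omega^2$ gives $\hat u\le CUe^{\tilde w}$ on $|y|<2R$, with $e^{\tilde w}$ bounded in $L^2(S^2)$. By Cauchy–Schwarz, $\tau\le C/R$.

Write $F=\rho Uw+E$ and $h=H(\lambda y)$. On $|y|<R$ we have $|h|\le C|y|/R$, so the $L^{3/2}(dA)$ norm of $h$ there is at most $C/R$. We use the identity

$$e^{w+h}-1-w=(e^h-1)+(e^h-1)(e^w-1)+(e^w-1-w).$$

By Hölder's inequality and the exponential bound, the last two terms have $L^1(dA)$ norms $O(N/R)$ and $O(N^2)$. Also $\int_{|y|>R}U(1+|w|)\le C(R^{-2}+NR^{-3/2})$. Hence

$$E=\rho U(e^h-1)1_{|y|<R}-\hat{\dot u}\,1_{|y|<2R}+E_1,\qquad\|E_1\|_1\le C(N^2+R^{-2}+\tau).\tag{12}$$

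In particular, $\|E\|_1\le C(D+R^{-1}+N^2)$.

Equation (11) now reads $(-\Delta_{S^2}-2)w=E-m\delta_\infty$. Testing it with the $Z_\alpha$ gives

$$m=-\int EZ_0,\qquad\int EZ_1=\int EZ_2=0.\tag{13}$$

So $|m|\le\|E\|_1$. By the elliptic estimate for measure data, the part of $w$ orthogonal to the $Z_\alpha$ has $L^4$ norm at most $C\|E\|_1$.

To control the remaining part, test (11) with $\zeta_\alpha$ and use (4):

$$2\int wZ_\alpha\,dA=\int F\zeta_\alpha=O(D+R^{-1}).$$

Therefore $N\le C(D+R^{-1}+N^2)$. Since $N\to0$, (9) follows.

Finally, insert (12) and $m=\int_{\Omega^2}(\rho u-\dot u)-8\pi$ into (13). This gives (10). ∎

**Proposition 9.** Suppose $\Theta\to0$ and $D\to0$.

(A) For a constant $c_*$ depending only on $k$, and for each $i$,

$$\bar v=-2L_i-f_i(a)+c_*+O(DL_i)+o(\ell).\tag{14}$$

Consequently $\Lambda\le C\min_iL_i$.

(B) If $J$ is bounded below and $D\Lambda\to0$, then the centres stay a positive distance apart.

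(C) Suppose $a\to p$, where $p$ has distinct entries. Then

$$\sqrt\mu\,|\nabla\mathcal F(p)|\le CD+o(\sqrt\mu),\tag{15}$$

$$\Lambda'=-6\pi\mu\Lambda\Big(\mathcal L(p)+\sum_ie^{f_i(p)-\bar f(p)}|\nabla_i\mathcal F(p)|^2+o(1)\Big)+O(D^2).\tag{16}$$

If also $D\Lambda\to0$, then $\lambda_i^2/\mu\to e^{f_i(p)-\bar f(p)}$.

*Proof of (A).* Let $\beta$ be the uniform probability measure on the coordinate disc $|z_{a_i}|<\lambda_i$, and let $P=G\beta$. By (8), $\int v\,d\beta=2L_i+c+o(1)$. By (2),

$$\int v\,d\beta=\bar v-q(a_i)+\int P\nu+o(1).$$

On $\Omega_i^2$ we have $|P|\le CL_i$ and

$$P=\frac{L_i}{2\pi}+P_0(y)+\gamma(a_i)+O(|z|+\lambda_i),$$

where $P_0$ is a fixed function of logarithmic growth. So (9) gives

$$\int_{\Omega_i^2}P\nu=4L_i+8\pi\gamma(a_i)+c'+O\big(L_i(D+R_i^{-1})\big)+o(1).$$

Outside $\Omega_i^2$ we have $P=G(\cdot,a_i)+o(1)=O(\ell)$, and $\nu=\rho\sum_{j\ne i}b_j+o(1)$ in $L^1$. This region contributes $8\pi\sum_{j\ne i}G(a_i,a_j)+o(\ell)$. With (6), this proves (14).

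Finally, $-C\le f_i\le CL_i$ and $\ell\le\max_jL_j$. Comparing (14) for two indices gives $\max_jL_j\le CL_i$.

*Proof of (B).* Let $\xi=G(\nu-\rho\sum b_j)$. By (2) and (3),

$$v=\bar v-4\sum_j\log(\lambda_j+d(\cdot,a_j))+\xi+O(1).\tag{17}$$

By (P1), $\int e^{4|\xi|}\le C$. Jensen's inequality gives $\bar v\le C$. Thus $v\le C\Lambda+\xi$ on $M$, and $v\le C\ell+\xi$ on $M_0=M\setminus\bigcup_i\Omega_i^1$.

Suppose $v\le T+\xi$ on a set $X$, with $T\geq1$. Where $v>2T$ we have $v\le2\xi$. Splitting $X$ accordingly gives

$$\int_X|v|^ju\le(2T)^j\int_Xu+C\qquad(j=1,2).$$

Since $\int_{M_0}u\to0$, we obtain

$$\int_{M_0}uv\le o(\ell)+C,\qquad\Big|\int v\dot u\Big|\le D\Big(\int v^2u\Big)^{1/2}\le CD\Lambda\to0.$$

On $\Omega_i^1$, (8) gives $v\le2L_i+C+|w|$. By (9), the mass of this disc is at most $1/k+C(D+R_i^{-1})$. Using (6) and the exponential bound on $w$, we conclude that

$$\rho\int uv\le16\pi\Lambda+o(\ell)+C.$$

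Integration by parts gives

$$2J=\int v\nu+\int Qv=\rho\int uv-\int v\dot u+\rho\bar v+O(1).$$

Summing (14) over $i$ gives $\rho\bar v=-16\pi\Lambda-8\pi\sum f_i+o(\ell)+O(1)$. Also $\sum f_i\ge c\ell-C$ with $c>0$. Hence $2J\le-8\pi c\ell+o(\ell)+C$, and $\ell$ is bounded.

*Proof of (C).* Now $d_i\ge c>0$. By (17), $\int_{M_0}u\le Ce^{\bar v}$. Together with (9), this gives

$$\tau_i\le Ce^{\bar v},\qquad\Theta\le C\Big(D+\sum\lambda_i+e^{\bar v}\Big).$$

Because $\rho=8\pi k$, it also gives

$$\sum_i\Big(\rho\int_{\Omega_i^2}u-8\pi\Big)=O(e^{\bar v}).\tag{18}$$

By (7), $\nabla H_i(0)\to\nabla_i\mathcal F(p)$. Taylor expansion of $e^{H_i}$ yields

$$I_\alpha=4\pi\lambda_i\,\partial_\alpha H_i(0)+O(\lambda_i^2)\qquad(\alpha=1,2),$$

$$I_0=-4\pi\lambda_i^2L_i\big(\Delta H_i+|\nabla H_i|^2\big)(0)+O(\lambda_i^2).$$

In $I_0$, the linear term vanishes by symmetry, the quadratic term produces the logarithm, and the cubic remainder is $O(\lambda_i^3R_i)$.

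The part of the integral in (5) outside $\Omega_i^2$ is $O(D\lambda_i^2)$. Combining (5), (10) and (18), we get

$$\lambda_i|\nabla H_i(0)|\le C(D+\lambda_i^2+e^{\bar v}),$$

$$\Lambda'=-6\pi k\sum_i\lambda_i^2L_i\Big((Q-2K)(a_i)+|\nabla H_i(0)|^2\Big)+O\Big(D^2+\sum\lambda_i^2+e^{\bar v}\Big).$$

Passing to subsequences, it suffices to treat two cases.

- If $D\Lambda\to0$, then (14) gives $\lambda_i^2/\mu\to e^{f_i(p)-\bar f(p)}$, $L_i=\Lambda/k+O(1)$ and $e^{\bar v}=O(\mu)$. Substituting gives (15) and (16).
- If $D\Lambda\ge c>0$, then (A) shows that $\lambda_i$, $\mu$ and $e^{\bar v}$ are $O(e^{-c'\Lambda})$. All terms containing them are $o(D^2)$, so (15) and (16) hold again. ∎

The next lemma converts these expansions into inequalities that can be integrated in time.

**Lemma 10.** Let $A\subset M^k$ be closed and let $J_0\in\mathbb R$. There are $\eta,C>0$ such that the following hold for all states with $\Theta<\eta$, $J\ge J_0$ and $a\in A$.

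1. If $\mathcal L>0$ on $A\cap\mathcal C$, then $\Lambda'<C\Lambda D^2$.
2. If $\mathcal L<0$ on $A\cap\mathcal C$, then $\Lambda'>-C\Lambda D^2$.
3. If $A\cap\mathcal C=\emptyset$, then both inequalities hold, and $|a'|\le CD^2$.

The set $A$ may meet the diagonal.

*Proof.* If part 1 fails, there is a sequence with $\Theta\to0$ and $\Lambda'\ge n\Lambda D^2$. Since $|\Lambda'|\le CD$, we get $D\Lambda\to0$. By (B), a subsequence has $a\to p\in A$ with distinct entries.

If $D\ge c\sqrt\mu$ along a further subsequence, then (16) gives $|\Lambda'|\le C\Lambda D^2$, which is impossible. So $D=o(\sqrt\mu)$. By (15), $p\in\mathcal C$. Then (16) gives

$$\Lambda'=-6\pi\mu\Lambda(\mathcal L(p)+o(1))<0,$$

a contradiction. Part 2 is proved in the same way with the signs reversed.

For part 3, suppose $\Theta\to0$ and $|a'|>nD^2$. By (5), $D=o(\max\lambda_i)$. By (A), $D\Lambda\to0$. By (B) and (C), a subsequence has $a\to p\in A$ with distinct entries and $D=o(\sqrt\mu)$. Then (15) gives $p\in\mathcal C$, a contradiction. ∎

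## 5. Proof of Theorem 1

Suppose the solution has bounded energy and does not converge. Then $\int^\infty D^2\,dt<\infty$. Given $t_n\to\infty$, choose $t_n'\in[t_n,t_n+1]$ with $D(t_n')\to0$. Lemmas 5 and 6 give $\rho=8\pi k$ and $\Theta(u(t_n'))\to0$. By (2), $\|u(t_n)-u(t_n')\|_1\to0$.

Therefore $\Theta(u(t))\to0$ as $t\to\infty$. Lemma 7 provides continuous parameters with the stated $L^1$ convergence, and $\Lambda\to\infty$.

**Proof of (a).** First, $\mathcal C$ is compact. Otherwise a sequence of critical points approaches the diagonal. Rescale around a closest pair by its distance. The points that stay at bounded distance converge to at least two distinct points $y_i\in\mathbb R^2$, which satisfy

$$\sum_{j\ne i}\frac{y_i-y_j}{|y_i-y_j|^2}=0.$$

Taking the scalar product with $y_i$ and summing over $i$ shows that the number of pairs is zero, which is absurd.

The limit set $\omega\subset M^k$ of $a(t)$ is compact and connected. Suppose $x\in\omega\setminus\mathcal C$, and choose a small closed ball $A$ around $x$ that is disjoint from $\mathcal C$. By Lemma 10(3), the part of the path $a(t)$ inside $A$ has finite length. Since the path comes arbitrarily close to $x$ at arbitrarily late times, it eventually stays in $A$. Then $(\log\Lambda)'\le CD^2$ for large $t$, which contradicts $\Lambda\to\infty$. Thus $\omega\subset\mathcal C$.

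If $\mathcal L>0$ on $\omega$, then Lemma 10(1), applied to a small closed neighbourhood of $\omega$, gives the same contradiction.

**Proof of (b).** Put $\beta_0=6\pi|\mathcal L(p)|$ and fix a small $\epsilon>0$. For large $t$,

$$|\Lambda'-\beta_0\mu\Lambda|\le\epsilon\mu\Lambda+C_\epsilon D^2.$$

Indeed, a sequence of times violating this with constants tending to infinity would contradict (16) if $D\to0$, and would contradict (5) if $D\ge c>0$.

So $\Lambda'=\beta(t)\mu\Lambda+e(t)$, with $|\beta-\beta_0|\le\epsilon$ and $e$ integrable. Define

$$Y=\exp\Big(\frac2k\Big(\Lambda+\int_t^\infty e\Big)\Big).$$

Then $Y\mu\to1$ and $Y'=(\beta+o(1))\log Y$. Hence $(Y/\log Y)'=\beta+o(1)$. Integrating and then letting $\epsilon\to0$ gives $\mu^{-1}=(\beta_0+o(1))\,t\log t$.

By (14), $L_i=(1+o(1))\Lambda/k$ at the times $t_n'$. By (5), $L_i(t_n)-L_i(t_n')\to0$. So this relation holds as $t\to\infty$, and $\lambda_i=t^{-1/2+o(1)}$. ∎

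## 6. Proof of Theorem 2

We construct a finite-dimensional family of initial data. A degree argument shows that one of the resulting solutions stays near $p$ forever.

### Step 1. The limiting energy

For a smooth probability density $b\ge0$, put

$$\psi_b=\rho Gb-q,\qquad\mathcal E(b)=\rho\int b\log b-\frac12\int|\nabla\psi_b|^2.$$

Since $-\Delta\psi_b=\rho b-Q$, expanding the square shows that every state satisfies

$$J(v)=\mathcal E(b)+\frac12\int|\nabla(v-\psi_b)|^2-\rho\int b\log\frac b{e^v}.\tag{19}$$

In particular, $J(v)\ge\mathcal E(e^v)$.

Choose discs $O_i$ around the $p_i$ with disjoint closures. Take them so small that, for each $a\in O_i$, the chart $z_a$ maps $O_i$ onto a set of diameter less than 1. Put $m_i(u)=\int_{O_i}u$. Choose $r_0$ and a compact neighbourhood $A$ of $p$ so that $\operatorname{supp}b_{a_i,\lambda}\subset O_i$ for $a\in A$.

**Claim 1.** There is a constant $c_1$ such that $W=c_1-8\pi\mathcal F$ has the following two properties.

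- $\mathcal E(\sum b_{a_i,\lambda_i})\to W(a)$ as $\max\lambda_i\to0$, uniformly on $A$.
- Suppose $u_n\rightharpoonup\frac1k\sum\delta_{a_i}$ with $a\in A$, that $u_n\to0$ in $L^2(M\setminus\bigcup O_i)$, and that $m_1(u_n)=\dots=m_k(u_n)$. Then $\liminf\mathcal E(u_n)\ge W(a)$.

*Proof.* Up to a constant,

$$\mathcal E(u)=\rho\int u\log u-\frac{\rho^2}2\int u\,Gu+\rho\int qu.$$

The part of $u_n$ outside the discs contributes $o(1)$, because its entropy tends to 0 and its potential tends to 0 uniformly. On $O_i$ write $u_n\,dV=h_i\,dz_{a_i}$. Passing to the limit in the terms with continuous kernels gives

$$\mathcal E(u_n)=\rho\sum_i\Big[\int h_i\log h_i-2k\iint h_i(z)h_i(z')\log\frac1{|z-z'|}\Big]-8\pi\mathcal F(a)+\text{const}+o(1).$$

The sharp logarithmic Hardy–Littlewood–Sobolev inequality [16] states that a planar density $h$ of mass $m$, with finite entropy and finite logarithmic moment, satisfies

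$$\int h\log h-\frac2m\iint h(z)h(z')\log\frac1{|z-z'|}\ge m\Big(\log\frac m\pi-1\Big).$$

Equality holds for $h=m\lambda^2/\big(\pi(\lambda^2+|z|^2)^2\big)$.

In our case $m\le1/k$, $m\to1/k$, and the double integral is nonnegative. This gives the lower bound. For sums of bubbles, equality holds up to a truncation error $o(1)$. ∎

By the Morse lemma, we may shrink $A$ to a coordinate ball $\{|x|\le2r\}$, where $x=(x^-,x^+)$ and

$$W=W(p)-|x^-|^2+|x^+|^2.$$

Put $J_0=W(p)-1$. Fix a small $\eta$ for which Lemma 10(2) applies to $A$ and Lemma 10(3) applies to $\{r\le|x|\le2r\}$. We will then choose $\sigma\ll\eta$, and finally $\varepsilon$ small. Put $\kappa=\sigma^2/3$.

For states with $\Theta<\eta$ and $a\in A$, define

$$\Psi(u)=\Big(\big(m_i(u)-\tfrac1k\textstyle\sum_jm_j(u)\big)_{i=1}^k,\ x^-(a(u))\Big).$$

### Step 2. Initial data

Let $\mathcal P$ be the closed ball of radius $\sigma$ in the space of pairs $\theta=(s,y)$, where $s\in\mathbb R^k$, $\sum s_i=0$, and $y$ lies in the $x^-$ space. This ball may be a single point. For $\theta\in\mathcal P$, let $a$ be the point with coordinates $(y,0)$, and set

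$$\lambda_i^2=\frac{\varepsilon^2e^{f_i(a)}}{1/k+s_i},\qquad b=\sum_ib_{a_i,\lambda_i},\qquad v_\theta(0)=\psi_b-\log\int e^{\psi_b}.$$

Let $v_\theta(t)$ be the corresponding solution. In this step, $o(1)$ refers to $\varepsilon\to0$ and is uniform on $\mathcal P$.

Near $a_i$,

$$\psi_b=-2\log(\lambda_i^2+|z|^2)+f_i(a)+O(|z|)+o(1),$$

and $\psi_b$ is bounded away from the centres. Therefore

$$\Big\|u_\theta(0)-\sum_i(1+ks_i)\,b_{a_i,\lambda_i}\Big\|_1\to0.$$

At $t=0$ we have $\nu=\rho b$. Using Lemma 7, we find at $t=0$, for small $\varepsilon$,

$$\Theta+\|\dot u\|_1\le C\sigma,\qquad|x|\le2\sigma,\qquad\Lambda\to\infty,\qquad\Psi=\theta+o(1).\tag{20}$$

Apply (19), Claim 1, and Jensen's inequality on each $O_i$. For small $\sigma$,

$$J(v_\theta(0))\le W(a)+8\pi\sum_i\log(1+ks_i)+o(1)\le W(p)-|\theta|^2+o(1).$$

So the initial energy is at most $W(p)+\kappa$ on $\mathcal P$, and at most $W(p)-2\kappa$ on $\partial\mathcal P$.

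As in [1], the function $\mathcal R=\nu/u=\rho-\partial_tv$ solves

$$\partial_t\mathcal R=e^{-v}\Delta\mathcal R+\mathcal R(\mathcal R-\rho).$$

It is nonnegative initially, and hence at all times. Thus

$$\partial_tv_\theta\le\rho.\tag{21}$$

### Step 3. Trapping

Call a time $t$ *admissible* for $\theta$ if $t=0$ or $J(v_\theta(t))\ge W(p)-2\kappa$. For such a time, $\int_0^tD^2\le\sigma^2$.

**Claim 2.** At admissible times, $\Theta<\eta/2$, $|x|<2r$ and $\Lambda\ge\Lambda(0)/2$.

*Proof.* There are $c_0,\Lambda_0>0$ such that $D\ge c_0$ whenever $\eta/4\le\Theta\le\eta/2$ and $\Lambda\ge\Lambda_0$. Otherwise we obtain a sequence with $D\to0$ for which neither alternative of Lemma 5 holds.

As long as $\Theta\le\eta/2$ and $a\in A$, we have three bounds on an admissible interval.

- By Lemma 10(2), $\log\Lambda$ decreases by at most $C\sigma^2$. So $\Lambda\ge\Lambda(0)/2\ge\Lambda_0$.
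- By Lemma 10(3), the path $a(t)$ has length at most $C\sigma^2$ in $\{r\le|x|\le2r\}$.
- While $\Theta\in[\eta/4,\eta/2]$, we have $|\Theta'|\le D\le D^2/c_0$ almost everywhere. So the variation of $\Theta$ in this range is at most $\sigma^2/c_0$.

The constants do not depend on $\sigma$ or $\varepsilon$. By (20), for small $\sigma$ neither $\Theta=\eta/2$ nor $|x|=2r$ can be reached. ∎

**Claim 3.** For small $\varepsilon$, if $t$ is admissible and $\Psi(u_\theta(t))=0$, then $J(v_\theta(t))>W(p)-\kappa$.

*Proof.* Suppose this fails for $\varepsilon_n\to0$, with densities $u_n$ and times $t_n$. Choose $t_n'\in[\max(0,t_n-1),t_n]$ with $\|\dot u_n(t_n')\|_1\le C\sigma$. If $t_n\ge1$, this is possible because $\int_0^{t_n}D^2\le\sigma^2$. Otherwise take $t_n'=0$ and use (20).

At time $t_n'$ we have $\|\nu-\rho\sum b_j\|_1\le C(\sigma+\eta)$. Since $\eta$ and $\sigma$ are small, (P1) shows that (17) holds with $\int e^{2|\xi|}\le C$. Hölder's inequality gives $\int_Be^\xi\ge c|B|^{3/2}$ for every ball $B$. Integrating $e^v$ over $B_{\lambda_j}(a_j)$, we obtain $1\ge ce^{\bar v}\lambda_j^{-1}$ for each $j$. Since $\Lambda\to\infty$, it follows that $e^{\bar v}\to0$.

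Pass to a subsequence with $a(t_n')\to a^*\in A$. By (17), $u_n(t_n')\to0$ in $L^2_{loc}(M\setminus\{a_1^*,\dots,a_k^*\})$. By (21), $u_n(t_n)\le e^\rho u_n(t_n')$, so the same holds for $u_n(t_n)$. The masses $m_i(u_n(t_n))$ are equal, so

$$u_n(t_n)\rightharpoonup\frac1k\sum_i\delta_{a_i^*}.$$

Since $u_n(t_n)$ is within $C\eta$ of its sum of bubbles in $L^1$, those bubbles concentrate at the same points. Hence $a(t_n)\to a^*$ and $x^-(a^*)=0$. Claim 1 and (19) now give

$$\liminf J\ge W(a^*)\ge W(p),$$

a contradiction. ∎

### Step 4. The degree argument

Fix a small $\varepsilon$. Suppose that the energy of every $v_\theta$ eventually falls below $W(p)-\kappa$. By compactness of $\mathcal P$ and continuous dependence, this happens before a common time $T$.

Let $\beta:\mathbb R\to[0,1]$ be continuous, equal to 0 on $(-\infty,W(p)-2\kappa]$ and to 1 on $[W(p)-\kappa,\infty)$. Put

$$t(\theta)=\int_0^T\beta\big(J(v_\theta(t))\big)\,dt.$$

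This function is continuous and vanishes on $\partial\mathcal P$. Since $J$ is nonincreasing, $t(\theta)$ is admissible and $J(v_\theta(t(\theta)))\le W(p)-\kappa$.

By Claim 2, the map $\theta\mapsto\Psi(u_\theta(t(\theta)))$ is defined and continuous on $\mathcal P$. By (20), it is within $\sigma/2$ of the identity on $\partial\mathcal P$. By Brouwer's theorem it has a zero, which is trivially true if $\mathcal P$ is a point. This contradicts Claim 3.

Hence some $v_\theta$ has $J\ge W(p)-\kappa$ for all time. By Claim 2, it always satisfies $\Theta<\eta/2$ and $a\in A$. If it converged, its limit would be a state with $D=0$ and $\Lambda'=0$, contradicting the strict inequality in Lemma 10(2). So it bubbles, by Theorem 1. Since $A\cap\mathcal C=\{p\}$, we have $a(t)\to p$. ∎

## 7. Proofs of Corollary 3 and Proposition 4

*Corollary 3.* Part 1 follows from Theorem 1(a).

In part 2, $\mathcal C$ is finite, so every limit set is a single point. The assertion follows from Theorems 1(a) and 2.

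For part 3, note that any smooth mean-zero $q$ arises from $Q=8\pi k/|M|-\Delta q$. Fix distinct points $p_i$. Prescribe $\nabla q(p_i)$ so that $p\in\mathcal C$, and prescribe $\nabla^2q(p_i)=Ng$. For large $N$, the point $p$ is a nondegenerate maximum of $\mathcal F$, and $(Q-2K)(p_i)<0$ for all $i$. Theorem 2 applies. ∎

*Proposition 4.* By Lemma 5, there are $c>0$ and $J_1$, depending only on $(M,g,Q)$, such that every state with $J\le J_1$ has $D^2\ge c$. A nonconvergent solution has $J\to-\infty$ by Theorem 1. So (2) gives $J\le C-ct$.

For the lower bound, the maximum principle gives $\|u(t)\|_\infty\le Ce^{\rho t}$. Since $\int u=1$ and $G$ has a logarithmic singularity, $Gu\le C(1+t)$. By (19), $J\ge\mathcal E(u)\ge-C(1+t)$. ∎
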